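\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{c}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VD}{\mathrm{VD}}
\newcommand{\PI}{\mathrm{PI}(\Psi)}
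\newcommand{\CS}{\mathrm{CS}(\Psi)}
\newcommand{\CAP}{\mathrm{cap}(\Psi)}
\newcommand{\HKE}{\mathrm{HKE}(\Psi)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A sharp criterion for singularity of energy measures]{A sharp criterion for singularity of energy measures under full off-diagonal heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which small-scale volume profiles $V$ and space-time scale functions $\Psi$ force the energy measures of a symmetric diffusion with full off-diagonal heat kernel estimates to be singular with respect to the symmetric measure. The criterion is the divergence of an explicit family of series. When $V$ is left free, the sufficient condition of Kajino and Murugan [Ann.\ Probab.\ 48 (2020), 2920--2951] says that the terms of these series do not tend to zero. Whenever one of the series converges, we construct a geodesic space with the prescribed estimates on which the symmetric measure and the energy measures are mutually absolutely continuous. This disproves the energy measure singularity dichotomy conjecture of Kajino and Murugan, for instance with $\Psi(r)$ comparable to $r^{2}/\log(1/r)$ near zero and in every Hausdorff dimension larger than one.
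\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

On many fractals, manifolds and other geodesic metric measure spaces $(X,d,m)$, the natural $m$-symmetric diffusion has a heat kernel $p_t(x,y)$ bounded from above and below by expressions of the form
\begin{equation}\label{e:full}
\frac{c}{m(B(x,\Psi^{-1}(t)))}\exp\bigl(-c'\Phi(c''d(x,y),t)\bigr),
\qquad \Phi(R,t):=\sup_{r>0}\Bigl(\frac{R}{r}-\frac{t}{\Psi(r)}\Bigr).
\end{equation}
The \textbf{scale function} $\Psi(r)$ is the typical time needed to travel distance $r$. The estimates are called \textbf{Gaussian} if $\Psi(r)=r^2$ and \textbf{sub-Gaussian} if $\Psi(r)=r^\beta$ with $\beta>2$.

This paper asks what such estimates say about the \textbf{energy measures} $\Gamma(f,f)$ of the associated Dirichlet form $(\cE,\cF)$, which take the place of $|\nabla f|^2\,dm$. Their singularity with respect to $m$ was discovered by Kusuoka \cite{Kus} for the Sierpi\'nski gasket and related fractals, and was extended to wider classes of self-similar sets in \cite{BST,Hin05}. Settling a conjecture of Barlow \cite{Bar03}, Kajino and Murugan \cite[Theorem 2.13]{KM} removed the self-similarity. They proved that the estimates \eqref{e:full} imply singularity if
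\begin{equation}\label{e:KM}
\liminf_{\lambda\to\infty}\liminf_{r\downarrow0}\frac{\lambda^2\Psi(r/\lambda)}{\Psi(r)}=0,
\end{equation}
and mutual absolute continuity if $\limsup_{r\downarrow0}\Psi(r)/r^2>0$.

These two cases are not exhaustive. The \textbf{energy measure singularity dichotomy conjecture} \cite[Conjecture 2.15]{KM} asserts that singularity holds as soon as
\begin{equation}\label{e:nonGauss}
\lim_{r\downarrow0}\frac{\Psi(r)}{r^2}=0.
\end{equation}
Kajino \cite{Kaj} supported it with a family of thin Sierpi\'nski gaskets which have singular energy measures and for which the convergence in \eqref{e:nonGauss} can be arbitrarily slow. Yang \cite{Yan} extended the singularity theorem to $p$-energies under the analog of \eqref{e:KM}, and Anttila and Eriksson-Bique \cite[Proposition 5.1]{AE} proved a version for power scale functions. To our knowledge, \eqref{e:KM} has remained the weakest general sufficient condition, and the conjecture has remained open.

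We show that the true borderline lies strictly between \eqref{e:KM} and \eqref{e:nonGauss}, and we locate it. Assume \eqref{e:nonGauss} and $\Psi(1)=1$, and let $\varrho_k$ be the largest $r\le1$ with $\Psi(r)\le2^{-k}r^2$. Then the estimates \eqref{e:full} force singularity if and only if
\begin{equation}\label{e:div}
\sum_{k=0}^\infty\frac{\varrho_{k+j}}{\varrho_k}=\infty\qquad\text{for every }j\in\N
\end{equation}
(Corollary \ref{c:main}). In comparison, \eqref{e:KM} holds if and only if for no $j$ the terms of this series tend to zero (Proposition \ref{p:KM}). Condition \eqref{e:div} fails for $\Psi(r)=r^2/\log(e-1+r^{-1})$, so the conjecture is false.

Our main result (Theorem \ref{t:main}) is more precise, since it also allows the volume growth $m(B(x,r))\asymp V(r)$ to be prescribed. For every possible behavior of $(V,\Psi)$ near zero satisfying \eqref{e:nonGauss}, the criterion is \eqref{e:div} with each $\varrho_k$ replaced by $V(\varrho_k)/\varrho_k$. This also explains the examples of \cite{Kaj}: their singularity is forced by their nearly linear volume growth.

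Section \ref{s:frame} contains the definitions and the statements. Singularity under the divergence condition is proved in Section \ref{s:sing}, and the spaces showing its necessity are constructed in Section \ref{s:ac}. In Section \ref{s:ex} we compare the criterion with \eqref{e:KM} and evaluate it in examples.

\begin{notation}
We set $\N:=\{1,2,\dots\}$, $a\vee b:=\max\{a,b\}$, $a\wedge b:=\min\{a,b\}$ and $a^+:=a\vee0$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on the standing data, and $a\asymp b$ if $a\lesssim b\lesssim a$. Balls $B(x,r)$ are open, and $\Cc(X)$ is the space of compactly supported continuous functions. An \emph{$r$-net} of a set is a maximal subset whose points have mutual distances at least $r$.
\end{notation}

\section{Framework and the main result}\label{s:frame}

\subsection{Metric measure Dirichlet space and energy measure}

We work in the setting of \cite{KM}. A \emph{metric measure Dirichlet space} (\emph{MMD space}) $(X,d,m,\cE,\cF)$ consists of a complete, locally compact separable metric space $(X,d)$ with at least two points, a Radon measure $m$ of full support, and a strongly local, regular symmetric Dirichlet form $(\cE,\cF)$ on $L^2(X,m)$ in the sense of \cite{FOT}. We equip $\cF$ with the inner product $\cE_1:=\cE+\langle\cdot,\cdot\rangle_{L^2(X,m)}$, and take its elements to be quasi-continuous.

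\begin{definition}
The \textbf{energy measure} $\Gamma(f)=\Gamma(f,f)$ of a bounded $f\in\cF$ is determined by
\begin{equation}\label{e:Gamma}
\int_X g\,d\Gamma(f)=\cE(f,fg)-\tfrac12\cE(f^2,g),\qquad g\in\cF\cap\Cc(X).
\end{equation}
It is defined for general $f\in\cF$ by truncation, and $\Gamma(f,g)$ is defined by polarization. Following \cite{Hin10}, we call a $\sigma$-finite Borel measure \textbf{minimal energy-dominant} if its null sets are exactly the Borel sets which are $\Gamma(f)$-null for all $f\in\cF$.
\end{definition}

For a Borel set $E$, the form $\Gamma(\cdot,\cdot)(E)$ is non-negative definite and $\Gamma(f)(X)=\cE(f,f)$. Hence
\begin{equation}\label{e:cont}
\bigl|\Gamma(f)(E)^{1/2}-\Gamma(g)(E)^{1/2}\bigr|\le\cE(f-g,f-g)^{1/2}.
\end{equation}
Moreover, $\Gamma(f)$ and $\Gamma(g)$ agree on every open set on which $f-g$ is constant; see \cite[Section 3.2]{FOT}. For a ball $B$ of finite measure we set
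\[
f_B:=\frac1{m(B)}\int_Bf\,dm,\qquad\Var(f,B):=\int_B|f-f_B|^2\,dm.
\]

\subsection{Heat kernel estimates and functional inequalities}

\begin{assumption}\label{a:reg}
Throughout, $V$ and $\Psi$ are homeomorphisms of $[0,\infty)$ with $V(1)=\Psi(1)=1$ and $V(2r)\lesssim V(r)$, and there are $C_\Psi\ge1$ and $1<\beta_0\le\beta_1$ such that
\[
C_\Psi^{-1}(r/s)^{\beta_0}\le\Psi(r)/\Psi(s)\le C_\Psi(r/s)^{\beta_1},\qquad0<s\le r.
\]
We set
\[
\theta(r):=\Psi(r)/r^2,\qquad U(r):=V(r)/r.
\]
\end{assumption}

\begin{definition}
An \emph{$s$-chain} is a finite sequence of points with consecutive distances less than $s$. The \textbf{chain condition} holds if, for some $C$ and all $s>0$, any $x,y\in X$ are joined by an $s$-chain whose consecutive distances sum to at most $Cd(x,y)$. The \textbf{volume doubling property} $\VD$ means that $m(B(x,2r))\lesssim m(B(x,r))$ for all $x\in X$ and $r>0$. We say that $\VD(V)$ holds if $\VD$ holds and
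\[
\frac{m(B(x,r))}{m(B(x,s))}\lesssim\frac{V(r)}{V(s)},\qquad x\in X,\ 0<s\le r\le1.
\]
\end{definition}

Under $\VD$, balls are relatively compact, and the chain condition holds if and only if $d$ is bi-Lipschitz equivalent to a geodesic metric \cite[Proposition A.1]{KM}.

\begin{definition}
A \emph{cutoff function} for $B\subset B'$ is a function $\varphi\in\cF$ with $0\le\varphi\le1$ which equals $1$ near $\overline B$ and has support in $B'$. The following conditions are required for all $x\in X$, $r>0$ and $f\in\cF$, with some constant $A>1$.
\begin{itemize}
\item[(a)] The \textbf{Poincar\'e inequality} $\PI$: $\Var(f,B(x,r))\lesssim\Psi(r)\,\Gamma(f)(B(x,Ar))$.
\item[(b)] The \textbf{capacity upper bound} $\CAP$: some cutoff function $\varphi$ for $B(x,r)\subset B(x,Ar)$ satisfies $\cE(\varphi,\varphi)\lesssim m(B(x,r))/\Psi(r)$.
\item[(c)] The \textbf{cutoff Sobolev inequality} $\CS$: some cutoff function $\varphi$ for $B(x,r)\subset B(x,Ar)$, independent of $f$, satisfies
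\[
\int_Xf^2\,d\Gamma(\varphi)\lesssim\Gamma(f)(B(x,Ar))+\frac1{\Psi(r)}\int_{B(x,Ar)}f^2\,dm.
\]
\end{itemize}
The \textbf{heat kernel estimates} $\HKE$ hold if a heat kernel exists and, for each $t>0$ and $m$-a.e.\ $x,y$, has an upper bound of the form \eqref{e:full} and satisfies $p_t(x,y)\gtrsim1/m(B(x,\Psi^{-1}(t)))$ when $d(x,y)\le\delta\Psi^{-1}(t)$, where $\delta>0$ is a constant.
\end{definition}

Under $\VD$, the above form of $\CS$ is equivalent to the one in \cite{KM}, by \cite[Lemma 6.2]{Mur24}. Taking $f=1$ on $B(x,Ar)$ shows that it implies $\CAP$. Eriksson-Bique \cite{Eri} has proved the converse under $\VD$ and $\PI$, but we do not need this. We use the following known characterization.

\begin{theorem}[{\cite[Theorem 1.2]{GHL}; see \cite[Theorem 2.8 and Remark 2.9]{KM}}]\label{t:GHL}
For an MMD space with $\VD$, $\HKE$ implies $\PI$ and $\CS$. The converse holds if $X$ is connected and non-compact.
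\end{theorem}

Under $\VD$ and the chain condition, $\HKE$ also gives the lower bound of the form \eqref{e:full}; see \cite[Remark 2.5-(d)]{KM}.

\subsection{Statement of the main result}

\begin{definition}
The pair $(V,\Psi)$ is \textbf{admissible} if $V(r)=r$ and $\Psi(r)=r^2$ for $r\ge1$, and
\begin{equation}\label{e:adm}
1\lesssim\frac{\theta(r)}{\theta(s)}\lesssim\frac{U(r)}{U(s)},\qquad0<s\le r\le1.
\end{equation}
\end{definition}

Murugan \cite{Mur26} showed that \eqref{e:adm} is necessary for the existence of a diffusion with volume growth $V$ and the two-sided estimates \eqref{e:full}. Its first inequality follows already from $\VD$, $\PI$ and $\CAP$ \cite[Corollary 1.10]{Mur20}. The requirement for $r\ge1$ merely fixes the large-scale geometry of our examples. Thus the admissible pairs cover all possible behaviors near zero.

Suppose that \eqref{e:nonGauss} holds, that is, $\theta(r)\to0$ as $r\downarrow0$. For $k\ge0$ and $j\in\N$ define
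\begin{equation}\label{e:Sj}
\varrho_k:=\max\{r\in(0,1]\mid\theta(r)\le2^{-k}\},\qquad
S_j(V,\Psi):=\sum_{k=0}^\infty\frac{U(\varrho_{k+j})}{U(\varrho_k)}.
\end{equation}
Then $1=\varrho_0>\varrho_1>\cdots$ and $\theta(\varrho_k)=2^{-k}$. Since $2^i\le\Psi(\varrho_k)/\Psi(\varrho_{k+i})$, Assumption \ref{a:reg} gives
\begin{equation}\label{e:geom}
\varrho_{k+i}\le(C_\Psi2^{-i})^{1/\beta_1}\varrho_k,\qquad k,i\ge0.
\end{equation}

\begin{theorem}\label{t:main}
Assume that $\lim_{r\downarrow0}\Psi(r)/r^2=0$.
\begin{itemize}
\item[\textup{(a)}] \textup{(Singularity)} Suppose that $S_j(V,\Psi)=\infty$ for every $j\in\N$. Then on every MMD space satisfying the chain condition, $\VD(V)$, $\PI$ and $\CAP$, we have $\Gamma(f)\perp m$ for all $f\in\cF$.
\item[\textup{(b)}] \textup{(Absolute continuity)} Suppose that $(V,\Psi)$ is admissible and that $S_j(V,\Psi)<\infty$ for some $j\in\N$. Then there is a geodesic MMD space satisfying $\PI$, $\CS$, $\HKE$ and
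\begin{equation}\label{e:vol}
m(B(x,r))\asymp V(r),\qquad x\in X,\ r>0,
\end{equation}
on which $m$ is minimal energy-dominant; in particular $\Gamma(f)\ll m$ for all $f\in\cF$. There is also a geodesic MMD space satisfying the same four conditions on which $\Gamma(f)\perp m$ for all $f\in\cF$.
\end{itemize}
\end{theorem}

When $\Psi(r)/r^2$ does not tend to zero, $\VD$ and $\HKE$ make $m$ minimal energy-dominant by \cite[Theorem 2.13-(b)]{KM}. So for every admissible pair we now know whether the heat kernel estimates force absolute continuity, force singularity, or allow both. Leaving the volume growth free gives the following statement.

\begin{corollary}\label{c:main}
Assume that $\lim_{r\downarrow0}\Psi(r)/r^2=0$.
\begin{itemize}
\item[\textup{(a)}] If \eqref{e:div} holds, then on every MMD space satisfying the chain condition, $\VD$, $\PI$ and $\CAP$, we have $\Gamma(f)\perp m$ for all $f\in\cF$.
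\item[\textup{(b)}] If \eqref{e:div} fails, $\theta(s)\lesssim\theta(r)$ for $0<s\le r\le1$, and $\Psi(r)=r^2$ for $r\ge1$, then there is a geodesic MMD space satisfying $\VD$, $\PI$, $\CS$ and $\HKE$ on which $m$ is minimal energy-dominant.
\end{itemize}
In particular, \cite[Conjecture 2.15]{KM} is false.
\end{corollary}

\begin{proof}
Let $n\in\N$, and set $V(r):=r^{n+1}$ for $r\le1$ and $V(r):=r$ for $r\ge1$.

(a) A given space with $\VD$ satisfies $\VD(V)$ if $n$ is large. By the inequality of arithmetic and geometric means,
\[
\frac{\varrho_{k+nj}}{\varrho_k}=\prod_{i=0}^{n-1}\frac{\varrho_{k+ij+j}}{\varrho_{k+ij}}
\le\frac1n\sum_{i=0}^{n-1}\Bigl(\frac{\varrho_{k+ij+j}}{\varrho_{k+ij}}\Bigr)^n.
\]
Summing over $k$ gives $S_j(V,\Psi)=\infty$ for all $j$, and Theorem \ref{t:main}-(a) applies.

(b) If $n\ge\beta_1$, then $(V,\Psi)$ is admissible and $S_j(V,\Psi)\le\sum_k\varrho_{k+j}/\varrho_k$. Thus Theorem \ref{t:main}-(b) applies. A function $\Psi$ as in (b) is given in Example \ref{x:log}.
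\end{proof}

\subsection{Outline of the proof}

If $\Gamma(f)$ is not singular, then it charges a compact set $E$ on which its maximal function with respect to $m$ is bounded. The capacity bound forces $f$ to oscillate near $E$ at every small scale $r$ (Lemma \ref{l:lower}). We estimate this oscillation along chains of balls of a smaller radius $s$, as in \cite[Proposition 3.5]{KM}, but we allow the ratio $r/s$ to be unbounded and treat separately the balls which stay away from $E$ (Lemma \ref{l:upper}). If $\theta(s)/\theta(r)$ is small, then the balls near $E$ cannot account for the oscillation. It follows that the points at distance between $s$ and a multiple of $r$ from $E$ carry energy at least a multiple of $U(s)/U(r)$. Summing over such shells, as one does to show that porous sets are null, bounds the series.

For the converse we glue a Cantor set of real lines, following Laakso \cite{Laa}. Diffusions, random walks and Poincar\'e inequalities on spaces of this kind are studied in \cite{BE,Bar04,CK,Mur26}, and Laakso-type spaces with Bernoulli energy measures appear in \cite{AES}. In our construction, each time $\theta$ has dropped by a fixed factor, we stretch all lines except a small fraction of them. The unstretched lines keep the distances bounded, while the others carry almost all of the mass and the energy and slow down the diffusion. (Sparse shortcuts were used for a different purpose in \cite{LLR}.) The fractions can be taken comparable to terms of the series. Their summability gives absolute continuity by Kakutani's theorem \cite{Kak}.

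\section{Singularity}\label{s:sing}

In this section we prove Theorem \ref{t:main}-(a). We fix an MMD space satisfying the chain condition, $\VD(V)$, $\PI$ and $\CAP$, and $A$ denotes the constant in $\PI$. Implicit constants depend only on the constants in these conditions and in Assumption \ref{a:reg}. For a non-empty compact set $E$ we write $E_t:=\{x\in X\mid d(x,E)<t\}$.

We use freely two consequences of $\VD$. Balls of comparable radii have comparable measures if the distance between their centers is at most a fixed multiple of the radii. Balls of radius $Cr$ centered at $r$-separated points have overlap bounded in terms of $C$. We also use that
\begin{equation}\label{e:means}
|f_{B'}-f_B|^2\le\Var(f,B)/m(B')\qquad\text{for balls }B'\subset B.
\end{equation}

The first lemma is a variant of a known bound of Korevaar--Schoen type; compare \cite[Theorem 3.12]{Shi} and \cite[Proof of Proposition 4.5]{KM}.

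\begin{lemma}\label{l:lower}
Let $f\in\cF\cap\Cc(X)$, let $E\neq\emptyset$ be compact, and for each $r>0$ let $\cN_r$ be an $r$-net of $X$. Then
\[
\Gamma(f)(E)\lesssim\liminf_{r\downarrow0}\frac1{\Psi(r)}\sum_{z\in\cN_r\cap E_r}\Var(f,B(z,4r)).
\]
\end{lemma}

\begin{proof}
By $\VD$, $\CAP$ and \cite[Lemma 2.5]{Mur20}, for all small $r$ there are non-negative functions $\varphi_z\in\cF\cap\Cc(X)$, $z\in\cN_r$, such that $\sum_z\varphi_z=1$, $\varphi_z=0$ outside $B(z,2r)$ and $\cE(\varphi_z,\varphi_z)\lesssim m(B(z,r))/\Psi(r)$. The finite sums $f_r:=\sum_zf_{B(z,r)}\varphi_z$ have supports in a fixed compact set and converge uniformly to $f$ as $r\downarrow0$. Hence they converge in $L^2(X,m)$.

For $z\in\cN_r$ we have
\[
f_r=f_{B(z,r)}+\sum_{y\in\cN_r\cap B(z,3r)}\bigl(f_{B(y,r)}-f_{B(z,r)}\bigr)\varphi_y\qquad\text{on }B(z,r).
\]
The number of terms is bounded, so \eqref{e:means} and $\PI$ give
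\begin{equation}\label{e:fr}
\Gamma(f_r)(B(z,r))\lesssim\Psi(r)^{-1}\Var(f,B(z,4r))\lesssim\Gamma(f)(B(z,4Ar)).
\end{equation}
Summing over $z$ yields $\cE(f_r,f_r)\lesssim\cE(f,f)$. Therefore $f_r\to f$ weakly in $(\cF,\cE_1)$. Since $\Gamma(f,\cdot)(E)$ is a bounded linear functional on $\cF$,
\[
\Gamma(f)(E)=\lim_{r\downarrow0}\Gamma(f,f_r)(E)\le\Gamma(f)(E)^{1/2}\liminf_{r\downarrow0}\Gamma(f_r)(E)^{1/2}.
\]
The balls $B(z,r)$ with $z\in\cN_r\cap E_r$ cover $E$, and the first inequality in \eqref{e:fr} finishes the proof.
\end{proof}

The next lemma is the main estimate. Its constants do not depend on the ratio $r/s$.

\begin{lemma}\label{l:upper}
There is $L\ge1$ with the following property. Let $f\in\cF$, $\Lambda>0$, and let $E\ne\emptyset$ be a compact set such that
\begin{equation}\label{e:max}
\Gamma(f)(B(x,t))\le\Lambda\,m(B(x,t))\qquad\text{for all }x\in E,\ t>0.
\end{equation}
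Then for all $0<s\le r\le1$ and $z\in E_r$,
\begin{equation}\label{e:upper}
\frac{\Var(f,B(z,4r))}{\Psi(r)}\lesssim\frac{\theta(s)}{\theta(r)}
\Bigl(\Lambda\,m(B(z,r))+\frac{U(r)}{U(s)}\,\Gamma(f)\bigl(B(z,Lr)\setminus E_s\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $d$ is bi-Lipschitz equivalent to a geodesic metric, there is $C_0\ge1$ such that any $x,y$ are joined by an $s$-chain with at most $1+C_0d(x,y)/s$ steps. Set $L:=1+4C_0+2A$.

Let $y\in B(z,4r)$, and take an $s$-chain $z=y_0,\dots,y_n=y$ with the least number of steps. Then $n\le(1+4C_0)r/s$, so the balls $B_i:=B(y_i,2As)$ lie in $B(z,Lr)$. Minimality gives $d(y_i,y_l)\ge s$ whenever $|i-l|\ge2$, so these balls have bounded overlap. By \eqref{e:means} and $\PI$ on $B(y_i,2s)$,
\begin{equation}\label{e:chain}
|f_{B(y,s)}-f_{B(z,s)}|^2\le n\sum_{i=0}^{n-1}|f_{B(y_{i+1},s)}-f_{B(y_i,s)}|^2
\lesssim n\Psi(s)\sum_{i=0}^{n-1}\frac{\Gamma(f)(B_i)}{m(B(y_i,s))}.
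\end{equation}
If $B_i$ meets $E_s$, then $B_i\subset B(x,5As)$ for some $x\in E$, and the $i$-th term of the last sum is $\lesssim\Lambda$ by \eqref{e:max}. Otherwise $B_i\subset B(z,Lr)\setminus E_s$, and we use the bound
\[
m(B(y_i,s))\gtrsim\frac{V(s)}{V(r)}\,m(B(y_i,r))\gtrsim\frac{s\,U(s)}{r\,U(r)}\,m(B(z,r)),
\]
which follows from $\VD(V)$. Since $n\lesssim r/s$, the bounded overlap and \eqref{e:chain} give
\begin{equation}\label{e:chain2}
|f_{B(y,s)}-f_{B(z,s)}|^2\lesssim r^2\theta(s)\Bigl(\Lambda+\frac{U(r)}{U(s)}\,\frac{\Gamma(f)(B(z,Lr)\setminus E_s)}{m(B(z,r))}\Bigr).
\end{equation}

Now let $Y$ be an $s$-net of $B(z,4r)$. Then
\begin{align*}
\Var(f,B(z,4r))&\le\int_{B(z,4r)}|f-f_{B(z,s)}|^2\,dm\\
&\le2\sum_{y\in Y}\Var(f,B(y,s))+2\sum_{y\in Y}m(B(y,s))\,|f_{B(y,s)}-f_{B(z,s)}|^2.
\end{align*}
By $\PI$, \eqref{e:max} and $z\in E_r$, the first sum is
\[
\lesssim\Psi(s)\,\Gamma(f)(B(z,(4+A)r))\lesssim r^2\theta(s)\,\Lambda\,m(B(z,r)).
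\]
For the second sum we use \eqref{e:chain2} and $\sum_{y\in Y}m(B(y,s))\lesssim m(B(z,r))$. Dividing by $\Psi(r)=r^2\theta(r)$ yields \eqref{e:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}-(a)}]
If $f_n\to f$ in $\cF$ and each $\Gamma(f_n)$ is carried by an $m$-null set, then by \eqref{e:cont} $\Gamma(f)$ is carried by the union of these sets. By regularity it is thus enough to treat $f\in\cF\cap\Cc(X)$.

Suppose that $\Gamma(f)$ is not singular with respect to $m$. The maximal function
\[
x\mapsto\sup_{t>0}\Gamma(f)(B(x,t))/m(B(x,t))
\]
is Borel measurable, and it is finite $m$-a.e.\ by the weak type maximal inequality for doubling measures; see \cite[Proof of Proposition A.4]{KM}. Hence $\Gamma(f)$ charges the set where it is finite. By inner regularity, there are $\Lambda>0$ and a compact set $E$ satisfying \eqref{e:max} with $\gamma:=\Gamma(f)(E)>0$.

Sum \eqref{e:upper} over $z\in\cN_r\cap E_r$, use bounded overlap, and apply Lemma \ref{l:lower}. We obtain $C\geq1$ and $r_0\in(0,1]$ such that
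\begin{equation}\label{e:key}
\gamma\le C\,\frac{\theta(s)}{\theta(r)}\Bigl(\Lambda\,m(E_2)+\frac{U(r)}{U(s)}\,\Gamma(f)\bigl(E_{(L+1)r}\setminus E_s\bigr)\Bigr)
\qquad\text{for all }0<s\le r<r_0.
\end{equation}
As $m(E_2)<\infty$, we can fix $j\in\N$ with $C2^{-j}\le1$ and $C2^{-j}\Lambda\,m(E_2)\le\gamma/2$. Taking $r=\varrho_k$ and $s=\varrho_{k+j}$ in \eqref{e:key}, we get for all large $k$
\begin{equation}\label{e:shell}
\frac\gamma2\,\frac{U(\varrho_{k+j})}{U(\varrho_k)}\le\Gamma(f)\bigl(E_{(L+1)\varrho_k}\setminus E_{\varrho_{k+j}}\bigr).
\end{equation}
By \eqref{e:geom} there is $i\in\N$ with $(L+1)\varrho_{k+i}\le\varrho_k$ for all $k$. Two of the shells in \eqref{e:shell} are therefore disjoint if their indices differ by at least $i+j$. So the right-hand sides sum to at most $(i+j)\cE(f,f)$. This gives $S_j(V,\Psi)<\infty$, contrary to the hypothesis.
\end{proof}

\section{Absolute continuity}\label{s:ac}

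In this section we prove Theorem \ref{t:main}-(b). We fix an admissible pair $(V,\Psi)$ satisfying \eqref{e:nonGauss} for which one of the series converges. The two spaces are built simultaneously: \emph{Case \textup{I}} gives absolute continuity and \emph{Case \textup{II}} gives singularity. We abbreviate $V_n:=V(2^{-n})$ and $\Psi_n:=\Psi(2^{-n})$.

\subsection{Two measures on a Cantor set}

By \eqref{e:adm}, $U(s)\lesssim U(r)$ for $s\le r\le1$, so $S_j(V,\Psi)<\infty$ for all large $j$. Using \eqref{e:geom}, fix an even $j\in\N$ such that $S_j(V,\Psi)<\infty$ and $\varrho_{k+j}\le\varrho_k/2$ for all $k$. From now on, implicit constants depend only on $V$, $\Psi$ and $j$. Set
\[
n_k:=\lceil\log_2(1/\varrho_{jk})\rceil,\qquad k(n):=\max\{k\mid n_k\le n\}.
\]
Then $0=n_0<n_1<\cdots$ and $\varrho_{j(k(n)+1)}<2^{-n}\le\varrho_{jk(n)}$. Hence by \eqref{e:adm},
\begin{equation}\label{e:thetan}
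\theta(2^{-n})\asymp2^{-jk(n)}.
\end{equation}
Define an integer $M\ge2$, the stretching factor, and a number $D\in[1,2^j]$ by
\[
M:=D:=2^{j/2}\quad\text{in Case I},\qquad M:=2^j,\quad D:=(M+1)/2\quad\text{in Case II}.
\]
The numbers $g_n:=D^{-k(n)}/U(2^{-n})$ satisfy $g_0=1$ and $g_{n+1}\lesssim g_n$. For $n\le l$, \eqref{e:adm} and \eqref{e:thetan} give $g_l/g_n\gtrsim(2^j/D)^{k(l)-k(n)}\ge1$. Put $e_n:=\lfloor\log_2\max_{i\le n}g_i\rfloor$ and $b_n:=2^{e_n-e_{n-1}}$. Then $(b_n)_{n\in\N}$ is a bounded sequence of positive integers, and
\begin{equation}\label{e:bn}
b_1\cdots b_n\asymp D^{-k(n)}/U(2^{-n}).
\end{equation}

Consider the sets of sequences, of words and of blocks of digits
\[
K:=\prod_{i=1}^\infty\{0,\dots,b_i-1\},\qquad W_n:=\prod_{i=1}^n\{0,\dots,b_i-1\},\qquad Z_k:=\prod_{n_{k-1}<i\le n_k}\{0,\dots,b_i-1\},
\]
so that $K=\prod_{k\in\N}Z_k$. We write $\omega|_n\in W_n$ for the first $n$ digits of $\omega\in K$, and $[w]:=\{\omega\in K\mid\omega|_n=w\}$ for $w\in W_n$. By \eqref{e:bn}, the cardinality $P_k$ of $Z_k$ is comparable to $U(\varrho_{j(k-1)})/U(\varrho_{jk})$. Therefore
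\begin{equation}\label{e:Pk}
\sum_{k=1}^\infty P_k^{-1}<\infty.
\end{equation}
In particular $P_k$, being a power of two, is even for all large $k$.

Choose a set $H_k\subset Z_k$ which contains the zero block, has one element in Case I, and has $\lceil P_k/2\rceil$ elements in Case II. It labels the lines which are not stretched at stage $k$. Put $p_k:=\#H_k/P_k$, and define $a_k:=1$ on $H_k$ and $a_k:=M$ on $Z_k\setminus H_k$. The averages of $a_k$ and $1/a_k$ over $Z_k$ are
\[
\sigma_k:=p_k+(1-p_k)M,\qquad\tau_k:=p_k+(1-p_k)/M.
\]
In Case I we have $\sum_kp_k<\infty$ by \eqref{e:Pk}. In Case II we have $\sigma_k=D$ and $\tau_k=D/M$ for all large $k$. In both cases it follows that
\begin{equation}\label{e:sigmatau}
\prod_{i=1}^k\sigma_i\asymp D^k,\qquad\prod_{i=1}^k\frac{\tau_i}{\sigma_i}\asymp2^{-jk}.
\end{equation}
Define probability measures on $Z_k$ and on $K$ by
\[
\pi_k(z):=\frac{a_k(z)}{P_k\sigma_k},\qquad\nu_k(z):=\frac1{a_k(z)P_k\tau_k},\qquad
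\pi:=\bigotimes_{k\in\N}\pi_k,\qquad\nu:=\bigotimes_{k\in\N}\nu_k.
\]
Let $\lambda_n$ be the law of the tail $(\omega_i)_{i>n}$ under $\nu$. Finally, writing $a_k(\omega)$ for the value of $a_k$ on the $k$-th block of $\omega$, set
\[
N_n(\omega):=2^n\prod_{k=1}^{k(n)}a_k(\omega).
\]
This integer depends only on $w=\omega|_n$, and we also denote it by $N(w)$. Note that $N_0=1$ and $N_{n+1}/N_n\in\{2,2M\}$.

\begin{lemma}\label{l:meas}
Let $n\ge0$ and $w\in W_n$.
\begin{itemize}
\item[\textup{(a)}] $\pi([w])\asymp N(w)V_n$ and $\nu([w])\asymp V_n/(N(w)\Psi_n)$.
\item[\textup{(b)}] $\lambda_n$ is at most $M^2$ times the law of $(\omega_i)_{i>n}$ under $\nu(\,\cdot\mid[w])$.
\item[\textup{(c)}] $\pi$ and $\nu$ are mutually absolutely continuous in Case \textup{I} and mutually singular in Case \textup{II}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k:=k(n)$. Any two weights of $\pi_{k+1}$ have ratio at most $M$, and the same is true of $\nu_{k+1}$. Hence these measures, and their conditional laws given some initial digits, are within a factor $M$ of the corresponding uniform distributions.

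(a) It follows that
\[
\pi([w])\asymp\frac{2^{-n}N(w)}{b_1\cdots b_n\,\sigma_1\cdots\sigma_k},\qquad
\nu([w])\asymp\frac{2^nN(w)^{-1}}{b_1\cdots b_n\,\tau_1\cdots\tau_k}.
\]
Now apply \eqref{e:thetan}, \eqref{e:bn} and \eqref{e:sigmatau}.

(b) The blocks after the $(k+1)$-th are independent of the earlier ones. So the conditional laws of the tail given two different words of $W_n$ are within a factor $M^2$ of each other, and $\lambda_n$ is an average of these laws.

(c) By Kakutani's theorem \cite{Kak}, two infinite products of pairwise equivalent probability measures are equivalent if the product of the Hellinger affinities of their factors is positive, and are singular otherwise. Here the affinities are
\[
\sum_{z\in Z_k}\sqrt{\pi_k(z)\nu_k(z)}=(\sigma_k\tau_k)^{-1/2}=\Bigl(1+p_k(1-p_k)\frac{(M-1)^2}M\Bigr)^{-1/2}.
\]
The series $\sum_kp_k(1-p_k)$ converges in Case I and diverges in Case II.
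\end{proof}

\subsection{The metric measure space}

Let $G_n$ be obtained from $\R\times W_n$ by identifying $(u,w)$ with $(u,w')$ whenever, for some $i\in\{1,\dots,n\}$,
\begin{equation}\label{e:glue}
\text{$w$ and $w'$ differ only in the $i$-th digit}\quad\text{and}\quad N(w|_{i-1})\,u\in\tfrac12+\Z.
\end{equation}
The second condition implies that $N(w|_l)u\in\Z$ for $i\le l\le n$. So for a given $(u,w)$ it holds for at most one $i$, and it is not affected by a change of the $i$-th digit. Thus \eqref{e:glue} defines an equivalence relation whose classes have at most $\max_ib_i$ elements, and only points with $N(w)u\in\Z$ are glued.

Give the line $\R\times\{w\}$ the length element $2^{-n}N(w)\,du$. Then $G_n$ is a connected metric graph with degrees at most $2\max_ib_i$, and $G_0=\R$. Its edges are the sets $J\times\{w\}$ with $J=[l/N(w),(l+1)/N(w)]$, $l\in\Z$, and each has length $2^{-n}$. We call the corresponding subset $J\times[w]$ of $\R\times K$ an \textbf{$n$-cell}. Every $n$-cell is a finite union of $(n+1)$-cells.

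Let $d_n$ be the path metric of $G_n$. We also regard it as a pseudo-metric on $\R\times K$, through the map $(u,\omega)\mapsto(u,\omega|_n)$. Deleting the last digit defines a $1$-Lipschitz map $G_{n+1}\to G_n$, so $d_n\le d_{n+1}$. Set $d:=\sup_nd_n$.

\begin{lemma}\label{l:metric}
For all $n,k\ge0$,
\begin{equation}\label{e:dn}
d_n\le d\le Md_n+4M2^{-n},\qquad d\le d_{n_k}+4M2^{-n_k}.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $a_k=1$ on the zero block. If $\omega_i=0$ for all $i>n+1$, then all blocks of $\omega$ after the $(k(n)+1)$-th are zero, and therefore
\begin{equation}\label{e:zero}
2^{-l}N_l(\omega)\le M\,2^{-n}N_n(\omega)\qquad\text{for all }l\ge n.
\end{equation}
The factor $M$ can be dropped if $n=n_k$ and also $\omega_{n+1}=0$.

For $x=(u,\omega)$ let $x^{(n)}:=(u,\omega|_n00\cdots)$. Appending zeros respects \eqref{e:glue}, and so defines maps $G_n\to G_l$ for $l\ge n$. By \eqref{e:zero} they are $M$-Lipschitz, and they are $1$-Lipschitz if $n=n_k$. Hence
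\begin{equation}\label{e:section}
d(x^{(n)},y^{(n)})\le Md_n(x,y),\qquad d(x^{(n_k)},y^{(n_k)})\le d_{n_k}(x,y).
\end{equation}
In each $G_l$ with $l>n$, the lines through $x^{(n)}$ and $x^{(n+1)}$ meet at a coordinate $u'$ with $|u-u'|\le1/(2N_n(\omega))$. Both lines satisfy \eqref{e:zero}, so $d(x^{(n)},x^{(n+1)})\le M2^{-n}$. Consequently $d_l(x,x^{(n)})=d_l(x^{(l)},x^{(n)})\le2M2^{-n}$ for all $l\ge n$, that is, $d(x,x^{(n)})\le2M2^{-n}$. Together with \eqref{e:section} this proves \eqref{e:dn}.
\end{proof}

Let $(X,d)$ be the metric space obtained from $\R\times K$ by identifying points at distance zero, and let $q\colon\R\times K\to X$ be the quotient map. By \eqref{e:dn}, $q$ is continuous for the product topology. The coordinate $u$ is $1$-Lipschitz on $X$, since $d\ge d_0$. Hence closed balls of $X$ are compact, and $X$ is complete, separable and unbounded. The path metrics $d_{n_k}$ converge uniformly to $d$, so any two points of $X$ have approximate midpoints, and by compactness they have a midpoint. Thus $(X,d)$ is geodesic \cite[Theorem 2.4.16]{BBI}.

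Define Radon measures on $X$ by
\[
m:=q_*(du\otimes\pi),\qquad\mu:=q_*(du\otimes\nu).
\]
No point with irrational $u$ is glued in any $G_n$. Hence $q$ is injective on $(\R\setminus\mathbb{Q})\times K$, and is a Borel isomorphism of this set of full measure onto its image. We therefore compute integrals on $\R\times K$, and do not distinguish a cell from its image in $X$. Distinct $n$-cells intersect in sets which are null for both measures. By Lemma \ref{l:meas}, $m(Q)\asymp V_n$ for every $n$-cell $Q$, and
\begin{equation}\label{e:equiv}
\mu\ll m\ll\mu\quad\text{in Case I},\qquad\mu\perp m\quad\text{in Case II}.
\end{equation}

The following notation relates balls to cells. Given $x\in X$ and $r>0$, let $n\ge0$ be the largest integer with $2^{-n}\ge r\wedge1$, and put $R:=r\vee1$. Then
\begin{equation}\label{e:scales}
2^{-n}<2r,\qquad2^nr\asymp R,\qquad V(r)\asymp RV_n,\qquad\Psi(r)\asymp R^2\Psi_n.
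\end{equation}
Let $\cQ$ be the family of $n$-cells whose edges meet the closed ball of radius $3r$ around $x$ in $G_n$, and let $\Omega$ be the union of these cells. Their edges form a connected subgraph of $G_n$, and
\begin{equation}\label{e:Omega}
\#\cQ\lesssim R,\qquad B(x,r)\subset\{d_n(x,\cdot)\le3r\}\subset\Omega\subset B(x,13Mr).
\end{equation}
Indeed, the first bound follows from the bound on the degrees if $r\le1$, and from $G_0=\R$ if $r>1$. The last inclusion follows from \eqref{e:dn}, since $d_n(x,\cdot)<5r$ on $\Omega$.

\begin{lemma}\label{l:vol}
The space $(X,d,m)$ satisfies \eqref{e:vol}.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{e:scales} and \eqref{e:Omega}. By \eqref{e:dn}, an $l$-cell has diameter at most $5M2^{-l}$. So if $r\le8M$, then $B(x,r)$ contains an $l$-cell with $2^{-l}\asymp r$. If $r>8M$ and $x=(u,\omega)$, then by \eqref{e:dn} with $n=0$ the ball contains all $(u',\omega')$ with $|u'-u|<r/(2M)$, and these points form a set of measure $r/M$.
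\end{proof}

\subsection{The Dirichlet form and its heat kernel}

Let $\cD_n$ be the space of compactly supported Lipschitz functions on $G_n$, regarded as functions on $X$. These spaces increase with $n$, and we set $\cD:=\bigcup_n\cD_n\subset\Cc(X)$. For $f\in\cD$ let $\partial f$ be the derivative of $f(u,\omega)$ in $u$, and define
\begin{equation}\label{e:form}
\cE(f,g):=\int_X\partial f\,\partial g\,d\mu,\qquad\Gamma(f):=|\partial f|^2\,\mu,\qquad f,g\in\cD.
\end{equation}
Proposition \ref{p:DF} will show that this use of $\Gamma$ agrees with \eqref{e:Gamma}. All the analytic properties of $\cE$ come from averaging over the tail digits.

\begin{lemma}\label{l:cell}
For $f\in\cD$ and $n\ge0$ define $f_n(u,\omega):=\int f(u,\omega|_n\eta)\,\lambda_n(d\eta)$. Then $f_n\in\cD_n$, and for every $n$-cell $Q=J\times[w]$,
\begin{align}
\int_Q|f-f_n|^2\,dm&\lesssim\Psi_n\,\Gamma(f)(Q),\label{e:c1}\\
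(\osc_Qf_n)^2&\lesssim\Psi_nV_n^{-1}\,\Gamma(f)(Q),\label{e:c2}\\
N(w)^2\int_Qf^2\,d\mu&\lesssim\Gamma(f)(Q)+\Psi_n^{-1}\int_Qf^2\,dm,\label{e:c3}
\end{align}
where $\osc_Q$ denotes the difference of the maximum and the minimum on $Q$.
\end{lemma}

\begin{proof}
If $(u,w)$ and $(u,w')$ are identified in $G_n$, then $(u,w\eta)$ and $(u,w'\eta)$ are the same point of $X$ for every tail $\eta$. So $f_n$ is well defined on $G_n$. It is Lipschitz with bounded support on each line, and hence lies in $\cD_n$. Also $f_l=f$ for all large $l$. By Jensen's inequality and Lemma \ref{l:meas}-(b),
\begin{equation}\label{e:jensen}
\Gamma(f_n)(Q)\le\nu([w])\int_J\int|\partial f(u,w\eta)|^2\,\lambda_n(d\eta)\,du\le M^2\,\Gamma(f)(Q).
\end{equation}
Applying the same bound to $f_{n+1}$ on each $(n+1)$-cell of $Q$, we see that $h:=f_{n+1}-f_n$ satisfies $\Gamma(h)(Q)\le4M^2\Gamma(f)(Q)$.

Let $u_0$ be the midpoint of $J$. By \eqref{e:glue} with $i=n+1$, the value $f(u_0,\omega)$ for $\omega\in[w]$ does not depend on $\omega_{n+1}$. Since $\lambda_{n+1}$ is the image of $\lambda_n$ under deletion of the first digit, it follows that $h(u_0,\omega)=0$ for all $\omega\in[w]$. Hence $\int_Jh^2\,du\le N(w)^{-2}\int_J|\partial h|^2\,du$ for these $\omega$, and so
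\begin{equation}\label{e:hmu}
N(w)^2\int_Qh^2\,d\mu\lesssim\Gamma(f)(Q).
\end{equation}
The function $h$ depends only on $u$ and $\omega|_{n+1}$. By Lemma \ref{l:meas}-(a), $\pi([w'])/\nu([w'])\asymp N(w)^2\Psi_n$ for every $w'\in W_{n+1}$ extending $w$. Thus \eqref{e:hmu} also gives
\begin{equation}\label{e:hm}
\Psi_n^{-1}\int_Qh^2\,dm\lesssim\Gamma(f)(Q).
\end{equation}
For $l\ge n$, apply \eqref{e:hmu} and \eqref{e:hm} at level $l$ to each $l$-cell of $Q$ and add up. We have $N_l\ge2^{l-n}N(w)$ on $[w]$, and $\Psi_l\lesssim4^{n-l}\Psi_n$ by \eqref{e:adm}. Therefore
\[
N(w)\|f_{l+1}-f_l\|_{L^2(Q,\mu)}+\Psi_n^{-1/2}\|f_{l+1}-f_l\|_{L^2(Q,m)}\lesssim2^{n-l}\,\Gamma(f)(Q)^{1/2}.
\]
Summing over $l\ge n$ proves \eqref{e:c1}, and also
\begin{equation}\label{e:c4}
N(w)^2\int_Q|f-f_n|^2\,d\mu\lesssim\Gamma(f)(Q).
\end{equation}

On $Q$ the function $f_n$ depends only on $u$. So by the Cauchy--Schwarz inequality,
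\[
(\osc_Qf_n)^2\le\frac1{N(w)}\int_J|\partial f_n|^2\,du=\frac{\Gamma(f_n)(Q)}{N(w)\nu([w])},
\]
and \eqref{e:c2} follows from \eqref{e:jensen} and Lemma \ref{l:meas}-(a). For the same reason,
\[
N(w)^2\int_Qf_n^2\,d\mu=N(w)^2\,\frac{\nu([w])}{\pi([w])}\int_Qf_n^2\,dm\asymp\Psi_n^{-1}\int_Qf_n^2\,dm.
\]
Combining this with \eqref{e:c1} and \eqref{e:c4} gives \eqref{e:c3}.
\end{proof}

\begin{proposition}\label{p:DF}
The form $(\cE,\cD)$ is closable in $L^2(X,m)$, and its closure $(\cE,\cF)$ is a strongly local, regular symmetric Dirichlet form. The energy measure of $f\in\cD$ is given by \eqref{e:form}, and $\mu$ is minimal energy-dominant.
\end{proposition}

\begin{proof}
Since $N(w)\ge2^n$ on $W_n$, summing \eqref{e:c3} over all $n$-cells gives
\[
\|f\|_{L^2(\mu)}^2\lesssim4^{-n}\bigl(\cE(f,f)+\Psi_n^{-1}\|f\|_{L^2(m)}^2\bigr),\qquad f\in\cD,\ n\ge0.
\]
Let $(f^{(i)})$ be an $\cE$-Cauchy sequence in $\cD$ tending to $0$ in $L^2(m)$. Letting first $i$ and then $n$ tend to infinity, we find that $f^{(i)}\to0$ in $L^2(\mu)$. Let $h$ be the limit of $\partial f^{(i)}$ in $L^2(\mu)$. For every word $w$ and every smooth compactly supported function $\chi$ on $\R$,
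\[
\int_{\R\times[w]}h\,\chi(u)\,d\mu=-\lim_{i\to\infty}\int_{\R\times[w]}f^{(i)}\chi'(u)\,d\mu=0.
\]
Hence $h=0$, which proves closability.

The space $\cD$ is an algebra, and normal contractions operate on $(\cE,\cD)$. If $F\neq\emptyset$ is compact and $\delta>0$, then by \eqref{e:dn} the function $(1-d_{n_k}(\cdot,F)/\delta)^+\in\cD$ equals $1$ on $F$ and is supported in the $2\delta$-neighborhood of $F$ when $k$ is large. By the Stone--Weierstrass theorem, $\cD$ is therefore dense in $\Cc(X)$ and in $L^2(m)$. Clearly $\cE(f,g)=0$ if $f,g\in\cD$ and $f$ is constant near the support of $g$. The Markov property and strong locality pass from such a core to the closure \cite[Theorems 3.1.1 and 3.1.2, Exercise 3.1.1]{FOT}. So $(\cE,\cF)$ is a strongly local, regular Dirichlet form.

For $f,g\in\cD$, the Leibniz rule turns the right-hand side of \eqref{e:Gamma} into $\int g|\partial f|^2\,d\mu$. This identifies the energy measure of $f\in\cD$, and then \eqref{e:cont} gives $\Gamma(f)\ll\mu$ for all $f\in\cF$. Conversely, for $l\in\N$ the energy measure of $(l-|u|)^+\in\cD_0$ is the restriction of $\mu$ to $\{|u|<l\}$. Hence $\mu$ is minimal energy-dominant.
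\end{proof}

\begin{proposition}\label{p:PICS}
The MMD space $(X,d,m,\cE,\cF)$ satisfies $\PI$ and $\CS$.
\end{proposition}

\begin{proof}
Let $x\in X$, $r>0$ and $f\in\cD$, and let $n,R,\cQ,\Omega$ be as in \eqref{e:scales} and \eqref{e:Omega}. The function $f_n$ is continuous on $G_n$, and the edges of $\cQ$ form a connected graph. So by \eqref{e:c2},
\[
(\osc_\Omega f_n)^2\le\Bigl(\sum_{Q\in\cQ}\osc_Qf_n\Bigr)^2\lesssim R\,\Psi_nV_n^{-1}\,\Gamma(f)(\Omega).
\]
Together with \eqref{e:c1} and $m(\Omega)\lesssim RV_n$, this gives
\[
\Var(f,B(x,r))\le\int_\Omega|f-f_n(x)|^2\,dm\lesssim R^2\Psi_n\,\Gamma(f)(\Omega)\lesssim\Psi(r)\,\Gamma(f)(B(x,13Mr)).
\]
The resulting inequality extends to $f\in\cF$ by \eqref{e:cont}, which proves $\PI$.

Next, let $\varphi:=1\wedge(3-d_n(x,\cdot)/r)^+\in\cD_n$. It equals $1$ on $B(x,2r)$, and by \eqref{e:Omega} it is a cutoff function for $B(x,r)\subset B(x,13Mr)$. Its derivative vanishes a.e.\ outside $\Omega$, and $|\partial\varphi|\le2^{-n}N(w)/r\lesssim N(w)/R$ on each cell $J\times[w]\in\cQ$. Hence \eqref{e:c3} gives
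\begin{align*}
\int_Xf^2\,d\Gamma(\varphi)&\lesssim R^{-2}\Bigl(\Gamma(f)(\Omega)+\Psi_n^{-1}\int_\Omega f^2\,dm\Bigr)\\
&\lesssim\Gamma(f)(B(x,13Mr))+\frac1{\Psi(r)}\int_{B(x,13Mr)}f^2\,dm.
\end{align*}
Every $f\in\cF$ is the limit, in $\cF$ and quasi-everywhere, of a sequence in $\cD$, and $\Gamma(\varphi)$ charges no set of capacity zero \cite[Theorem 2.1.4 and Lemma 3.2.4]{FOT}. Fatou's lemma therefore extends the inequality to $\cF$, which proves $\CS$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}-(b)}]
In both cases we have constructed an unbounded geodesic MMD space. It satisfies \eqref{e:vol}, and hence $\VD$, by Lemma \ref{l:vol}. It satisfies $\PI$ and $\CS$ by Proposition \ref{p:PICS}, and therefore $\HKE$ by Theorem \ref{t:GHL}. By Proposition \ref{p:DF} and \eqref{e:equiv}, $m$ is minimal energy-dominant in Case I, and all energy measures are singular with respect to $m$ in Case II.
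\end{proof}

\section{Examples: Borderline scale functions}\label{s:ex}

We first check that Corollary \ref{c:main}-(a) contains the singularity statement of \cite[Theorem 2.13-(a)]{KM}. The hypothesis on $\theta$ below holds automatically in the setting of that theorem, by \cite[Corollary 1.10]{Mur20}.

\begin{proposition}\label{p:KM}
Assume that $\theta(s)\le C\theta(r)$ for $0<s\le r\le1$. Then \eqref{e:KM} holds if and only if \eqref{e:nonGauss} holds and $\limsup_{k\to\infty}\varrho_{k+j}/\varrho_k>0$ for every $j\in\N$.
\end{proposition}

\begin{proof}
The quotient in \eqref{e:KM} is $\theta(r/\lambda)/\theta(r)$. If \eqref{e:nonGauss} fails, then $\theta\asymp1$ on $(0,1]$, and \eqref{e:KM} fails too. So assume \eqref{e:nonGauss}.

Suppose that \eqref{e:KM} holds, and let $j\in\N$. There are $\lambda\ge1$ and arbitrarily small $r$ with $\theta(r/\lambda)\le C^{-1}2^{-j-1}\theta(r)$. For such an $r$ choose $k$ with $\varrho_k<r\le\varrho_{k-1}$. Then $\theta(r/\lambda)\le2^{-k-j}$, and hence $\varrho_{k+j}\ge r/\lambda>\varrho_k/\lambda$.

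Conversely, suppose that the upper limit is positive for a given $j$. For each large $\lambda$ there are infinitely many $k$ with $\varrho_k/\lambda\le\varrho_{k+j}$, and for them $\theta(\varrho_k/\lambda)\le C2^{-j}\theta(\varrho_k)$. So the left-hand side of \eqref{e:KM} is at most $C2^{-j}$, and we let $j\to\infty$.
\end{proof}

In the next two examples $V(r)=r^\alpha$ on $[0,1]$ with an arbitrary $\alpha>1$, and $V(r)=r$, $\Psi(r)=r^2$ for $r\ge1$.

\begin{example}[A logarithmic correction]\label{x:log}
Let $\Psi(r)=r^2/\log(e-1+r^{-1})$ on $(0,1]$. Then $1\le\theta(r)/\theta(s)\le1+\log(r/s)$ for $s\le r\le1$, so the pair is admissible. Since $\varrho_k=(\exp(2^k)-e+1)^{-1}$, condition \eqref{e:div} fails and $S_1(V,\Psi)<\infty$. Theorem \ref{t:main}-(b) thus gives a counterexample to \cite[Conjecture 2.15]{KM} of Hausdorff dimension $\alpha$. More generally, the scale functions offered in support of the conjecture in \cite[Remark 2.14]{KM} have increasing $\theta$ and $\sum_k\varrho_{k+1}/\varrho_k<\infty$. By Corollary \ref{c:main}-(b), each of them admits a counterexample.
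\end{example}

\begin{example}[The threshold]
Let $a>0$. Prescribe $\varrho_0=1$ and $\varrho_k/\varrho_{k-1}=\exp(-(\log(k+1))^a)$, set $\theta(\varrho_k)=2^{-k}$, and interpolate $\log\theta$ linearly in $\log r$. The slopes are positive and tend to zero, so the pair is admissible, and
\[
\Psi(r)=r^{2+(\log2+o(1))(\log\log(1/r))^{-a}}\qquad\text{as }r\downarrow0.
\]
By Proposition \ref{p:KM}, \eqref{e:KM} fails for every $a$. The $k$-th term of $S_j(V,\Psi)$ is
\[
\exp\bigl(-(\alpha-1)(j+o(1))(\log k)^a\bigr).
\]
Hence singularity is forced if and only if $a<1$. For $a=1$ and $\alpha=2$ we have $S_1(V,\Psi)=\infty$ and $S_2(V,\Psi)<\infty$, so it is not enough to test $j=1$.
\end{example}

\begin{example}[Nearly linear volume growth]
Suppose that \eqref{e:nonGauss} holds and that $U(r)/U(s)\lesssim(\theta(r)/\theta(s))^\kappa$ for some $\kappa>0$ and all $0<s\le r\le1$. Then the terms of $S_j(V,\Psi)$ are $\gtrsim2^{-j\kappa}$. So Theorem \ref{t:main}-(a) gives singularity, however slowly $\theta$ tends to zero.

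The thin gaskets of \cite{Kaj} are of this kind. They are built from integers $l_i\ge5$, and for $(l_1\cdots l_n)^{-1}\le r\le(l_1\cdots l_{n-1})^{-1}$ their volume and heat kernel estimates \cite[Section 3]{Kaj} hold with
\[
U(r)\asymp\prod_{i=1}^n\frac{l_i}{3l_i-3},\qquad\theta(r)\asymp\prod_{i=1}^n\frac{l_i^2}{(3l_i-3)(\frac23l_i+\frac19)}.
\]
The factors of the first product are at least $1/3$ and those of the second are at most $2/3$, so $\kappa=3$ works. The singularity theorem of \cite{Kaj} is thus also a consequence of Theorem \ref{t:main}-(a).
\end{example}

\end{document}
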